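\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\Ga}{\mathbb{G}_{a}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\bS}{\overline{S}}
\newcommand{\bE}{\overline{E}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Extensions of $\mathbb{G}_{a}$-torsors over punctured surfaces]{A direct proof of the classification of extensions of $\mathbb{G}_{a}$-torsors over punctured surfaces}
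\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14R20; 14R25; 14L30}

\begin{abstract}
Dubouloz, Hed\'en and Kishimoto classified the quasi-projective extensions of a $\Ga$-torsor over a punctured surface which carry a proper action and are smooth along a special fiber supported on an affine plane. We give a short proof of their theorem which uses neither algebraic spaces nor quasi-projectivity. We also recover their classification of extensions over the blow-up of the puncture, and we deduce both of their existence theorems for affine extensions from one explicit function. A final example answers their question on affineness in the negative.
\end{abstract}

\maketitle

\section*{Introduction}

The quotient morphism of a nontrivial action of the additive group $\Ga$ on a normal complex affine surface has one-dimensional fibers, and its degenerations were described by Fieseler \cite{Fie94}. On a threefold, the dimension of the fibers can jump. Hed\'en \cite{He16} studied the case where the quotient morphism is a $\Ga$-torsor away from one smooth point of the base.

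A basic example is built from the torsor $\SL_{2}=\{xv-yu=1\}\to\A^{2}\setminus\{(0,0)\}$, with action given by $x\partial_{u}+y\partial_{v}$. Glue $\SL_{2}$ and $\A^{3}=\Spec k[x,y/x,u/x]$ along their common open subset $\{x\neq0\}$. This adds an affine plane over the origin, and the result is a $\Ga$-torsor over the complement of a point in the blow-up of $\A^{2}$. It is the threefold called $X_{1}$ in \cite{DHK}. It is affine, because $xv$ and $yu$ extend to regular functions whose difference is $1$ and whose nonvanishing loci are affine. The general setting is the following.

\begin{defn*}[\cite{DHK}]
Let $o$ be a smooth closed point of a surface $S$, with residue field $\kappa$, and let $\rho:P\to S_{*}=S\setminus\{o\}$ be a $\Ga$-torsor. A \emph{$\Ga$-extension} of $P$ consists of an integral scheme $X$, a surjective morphism of finite type $\pi:X\to S$, a $\mathbb{G}_{a,S}$-action on $X$, and an equivariant identification $\pi^{-1}(S_{*})=P$ over $S_{*}$.
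\end{defn*}

Dubouloz, Hed\'en and Kishimoto single out two classes of extensions:

- (Type I) $\pi$ factors through a locally trivial $\A^{1}$-bundle over the blow-up of $o$.

- (Type II) The action is proper, $X$ is smooth along $\pi^{-1}(o)$, and $\pi^{-1}(o)_{\mathrm{red}}\simeq\A_{\kappa}^{2}$ over $\kappa$.

\smallskip
Their main classification theorem \cite[Theorem 3.7]{DHK} says that a quasi-projective extension of Type II is a $\Ga$-torsor over a member $S_{n}$ of an explicit family of open subsets of iterated blow-ups of $S$. Their proof forms the quotient $X/\Ga$ as an algebraic space, identifies its special fiber with the quotient of a plane, lifts it through successive blow-ups, and applies Zariski's Main Theorem for algebraic spaces. We know of no other proof.

Theorem \ref{thm:main} below gives the same conclusion without the quasi-projectivity hypothesis. We keep from \cite{DHK} the idea of lifting through successive blow-ups, but we work on $X$ itself and construct no quotient. The proof uses one elementary fact twice: a flat morphism with a proper action which is generically a torsor is a torsor over its image. Over a curve, this shows that $\pi$ lifts to the next blow-up. Over the last blow-up, it shows that the lift is a torsor. The existence of the lifts and the finiteness of the process, which are treated briefly in \cite{DHK}, are proved in full.

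We also reprove the other principal results of \cite{DHK}. These are the classification of extensions of Type I and the existence of extensions of both types which are affine over $S$ (Proposition \ref{prop:typeI}, Theorems \ref{thm:affineI} and \ref{thm:affineII}). In \cite{DHK}, affineness rests on vanishing statements for cohomology, on the affineness of certain torsors over $\PP^{1}$ \cite{Du15}, on a relative ampleness argument and on towers of equivariant affine modifications. Here we write down one function which plays the role of $xv$ in the example above, and it serves for both types.

Section 1 contains the torsor criterion and the construction of this function. Sections 2 and 3 treat Types I and II. The proof of the main theorem, in \S\ref{subsec:classification}, depends on no earlier result other than Lemma \ref{lem:torsor}. The last subsection, which is not needed for the proofs, gives a negative answer to \cite[Question 3.11]{DHK}. No result of \cite{DHK} is used, and its statements are numbered as in the arXiv version of July 2017.

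\section{Preliminaries}

\begin{notation}
Throughout, $k$ is a field of characteristic zero and $S$ is an integral, normal, separated scheme of dimension $2$, essentially of finite type over $k$. The local ring of the closed point $o$ is regular of dimension $2$. Its residue field $\kappa$ may be transcendental over $k$. We fix a $\Ga$-torsor $\rho:P\to S_{*}$. A \emph{coordinate} on $P$ over an open set $V\subset S_{*}$ is a function $t$ which identifies $P|_{V}$ equivariantly with $V\times\Ga$. Coordinates exist when $V$ is affine.
\end{notation}

An extension defined over a neighborhood of $o$ glues with $P$ to a unique extension over $S$. Since $\rho$ is affine, one is affine over its base if and only if the other is. We may therefore shrink $S$ around $o$ whenever convenient.

\subsection{Proper actions and torsors}

An action of $\mathbb{G}_{a,T}$ on a $T$-scheme $Y$ is \emph{proper} if the morphism
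\[
\Psi:\mathbb{G}_{a,T}\times_{T}Y\to Y\times_{T}Y,\qquad(s,p)\mapsto(s\cdot p,p)
\]
is proper. This property passes to base changes and to invariant closed subschemes. The next lemma is a variant of a standard argument, compare \cite[Proposition 0.9]{GIT}.

\begin{lem}\label{lem:torsor}
Let $T$ be an integral noetherian $k$-scheme and let $q:Y\to T$ be flat and of finite type. If $Y$ carries a proper $\mathbb{G}_{a,T}$-action for which the generic fiber is a torsor, then $q(Y)$ is open and $Y\to q(Y)$ is a $\Ga$-torsor.
\end{lem}

\begin{proof}
By properness, the stabilizers of geometric points are finite subgroup schemes of $\Ga$. They are trivial, as the characteristic is zero. So each geometric fiber of the proper morphism $\Psi$ is empty or a reduced point, and $\Psi$ is a closed immersion. Its ideal vanishes over the generic point of $T$, hence is zero because $Y\times_{T}Y$ is flat over $T$. Thus $\Psi$ is an isomorphism. Since $q$ is flat and of finite type, $q(Y)$ is open and $Y\to q(Y)$ is an fppf $\Ga$-torsor. Every such torsor is Zariski locally trivial \cite[III, \S\S 3--4]{Mi80}.
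\end{proof}

\subsection{A normal form and an affineness criterion}

Let $x,y$ be any regular system of parameters at $o$. We shrink $S$ so that $S=\Spec A$ and $o$ has ideal $(x,y)$. Then $S_{*}$ is covered by the principal open sets $S_{x}$ and $S_{y}$. For the affine plane, part a) below is the usual description of $H^{1}(S_{*},\OO_{S_{*}})$ by monomials, see \cite[\S 1]{DF14}.

\begin{lem}\label{lem:normal}
After shrinking $S$, the following hold.

a) There are coordinates $t_{x}$ and $t_{y}$ on $P$ over $S_{x}$ and $S_{y}$ such that
\[
g:=t_{y}-t_{x}=\sum_{(i,j)\in I}c_{ij}x^{-i}y^{-j},
\]
where $I\subset\mathbb{Z}_{>0}^{2}$ is finite and $c_{ij}\in A^{*}$. We put $\ell_{0}=\max_{I}(i+j)$, and $\ell_{0}=0$ if $I$ is empty.

b) If $I$ is not empty, there are integers $a,b\geq1$ with $a+b=\ell_{0}$, a unit $c\in A^{*}$ and a rational function $f$ on $P$ such that
\begin{equation}\label{eq:f}
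f-c\in x^{a}y^{b}t_{x}+yA[y/x]\qquad\text{and}\qquad f\in x^{a}y^{b}t_{y}+(x/y)A[x/y].
\end{equation}
\end{lem}

\begin{proof}
a) For any choice of coordinates, $g\in A_{xy}$ is a finite sum of terms $c_{ij}x^{-i}y^{-j}$ with $c_{ij}\in A$. We treat them by decreasing $i+j$. A term with $i\leq0$ or $j\leq0$ is absorbed into $t_{y}$ or $t_{x}$. Any other term with $c_{ij}\in(x,y)$ is rewritten as a sum of two terms with smaller $i+j$. This process stops, and the remaining coefficients are units near $o$.

b) Choose $(a,b)\in I$ with $a+b=\ell_{0}$ and $a$ as large as possible, and put $c=c_{ab}$. For any other $(i,j)\in I$, consider the monomial
\[
x^{a-i}y^{b-j}=(x/y)^{a-i}\,y^{\ell_{0}-i-j}.
\]
If $i<a$, it lies in $(x/y)A[x/y]$. If $i\geq a$, then $i+j<\ell_{0}$ and it lies in $yA[y/x]$. Hence $x^{a}y^{b}g=c+\alpha+\beta$ with $\alpha\in yA[y/x]$ and $\beta\in(x/y)A[x/y]$. Take
\[
f=x^{a}y^{b}t_{x}+c+\alpha=x^{a}y^{b}t_{y}-\beta.\qedhere
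\]
\end{proof}

For $\SL_{2}$, with $t_{x}=u/x$ and $t_{y}=v/y$, we get $f=xv$ and $f-c=yu$. Relations modeled on $xv-yu=1$ are used in \cite[Proposition 1.2]{DF14} and \cite[Section 3]{He16} to prove that $P$ itself is affine. We will use $f$ through the following criterion.

\begin{lem}\label{lem:affine}
Let $Y$ be a scheme covered by two affine open sets $Y_{0}$ and $Y_{1}$. Suppose that $f$ is a regular function and $c$ is a unit on $Y$, such that $f$ vanishes outside $Y_{0}$ and $f-c$ vanishes outside $Y_{1}$. Then $Y$ is affine.
\end{lem}

\begin{proof}
The functions $f$ and $f-c$ generate the unit ideal of $\OO(Y)$. Their nonvanishing loci are principal open subsets of $Y_{0}$ and $Y_{1}$, hence are affine. These two properties imply that $Y$ is affine \cite[Exercise II.2.17]{Ha77}.
\end{proof}

\section{Extensions of Type I}

Let $\tilde{S}\to S$ be the blow-up of $o$, let $E$ be its exceptional curve, and let $M(\ell)$ be the line bundle with sheaf of sections $\OO_{\tilde{S}}(\ell E)$. In the proofs we use the notation of Lemma \ref{lem:normal}, so that $\tilde{S}$ is covered by $U_{x}=\Spec A[y/x]$ and $U_{y}=\Spec A[x/y]$.

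\subsection{Existence and uniqueness}

\begin{prop}[{\cite[Proposition 2.3]{DHK}}]\label{prop:typeI}
Every extension of $P$ of Type I is an $M(\ell)$-torsor over $\tilde{S}$ for some $\ell\geq0$, on which $\Ga$ acts through the canonical section of $\OO_{\tilde{S}}(\ell E)$. Such an extension $W(P,\ell)$ exists if and only if $\ell\geq\ell_{0}$, and it is then unique. In particular, $\ell_{0}$ depends only on $P$ near $o$.
\end{prop}

\begin{proof}
Let $W\to\tilde{S}$ be an extension of Type I. The bundle projection is invariant, since it is so on the dense open set $P$. In a local fiber coordinate $w$, the action reads $w\mapsto w+\gamma s$, where $\gamma$ is a function on the base which is invertible away from $E$. Changing $w$ multiplies $\gamma$ by a unit, so these functions define a divisor $\ell E$ with $\ell\geq0$.

Over $U_{x}$ we can arrange that $\gamma=x^{\ell}$. The local fiber coordinates then differ by functions on the base, and since $U_{x}$ is affine they can be corrected to a global one. The same holds over $U_{y}$. Hence $W$ is covered by two charts
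\begin{equation}\label{eq:charts}
\Spec A[y/x][x^{\ell}(t_{x}+p_{x})]\qquad\text{and}\qquad\Spec A[x/y][y^{\ell}(t_{y}+p_{y})],
\end{equation}
with $p_{x}\in A_{x}$ and $p_{y}\in A_{y}$. Two charts of this form agree over $U_{x}\cap U_{y}$ exactly when
\[
\ord_{E}(g+p_{y}-p_{x})\geq-\ell.
\]
In that case they define an extension of Type I. It is an $M(\ell)$-torsor, a local section of $\OO_{\tilde{S}}(\ell E)$ acting by addition to $t_{x}$ and $t_{y}$.

Consider the initial forms along $E$ of $p_{x}$, $p_{y}$ and $g$, which belong to $\kappa[x^{\pm1},y^{\pm1}]$. In negative degree, their monomials have a negative exponent in $x$ only, in $y$ only, and in both variables, respectively. So they cannot cancel, and the inequality holds if and only if each of $p_{x}$, $p_{y}$ and $g$ has order at least $-\ell$. For $g$, this means that $\ell\geq\ell_{0}$. For the other two, it means that $x^{\ell}p_{x}\in A[y/x]$ and $y^{\ell}p_{y}\in A[x/y]$, so that the charts are those obtained with $p_{x}=p_{y}=0$.
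\end{proof}

\subsection{Extensions with affine total spaces}

\begin{thm}[{\cite[Theorem 2.5]{DHK}}]\label{thm:affineI}
The torsor $P$ has an extension of Type I which is affine over $S$ if and only if it is nontrivial on every punctured neighborhood of $o$. In this case $\ell_{0}\geq2$, the only such extension is $W(P,\ell_{0})$, and its restriction to $E$ is a nontrivial $\OO_{\PP_{\kappa}^{1}}(-\ell_{0})$-torsor.
\end{thm}

\begin{proof}
Since $\ell_{0}$ does not depend on the choices made, $P$ is trivial near $o$ if and only if $g=0$. Otherwise $\ell_{0}\geq2$. Use the fiber coordinates $w_{x}=x^{\ell}t_{x}$ and $w_{y}=y^{\ell}t_{y}$ on the charts \eqref{eq:charts} of $W=W(P,\ell)$.

If $g=0$ or $\ell>\ell_{0}$, then $\ord_{E}(g)>-\ell$, so the sections $w_{x}=0$ and $w_{y}=0$ agree over $E$. They form a complete curve in the fiber over $o$, and $W$ is not affine over $S$.

If $g\neq0$ and $\ell=\ell_{0}$, then $x^{a}y^{b}t_{x}=(y/x)^{b}w_{x}$ and $x^{a}y^{b}t_{y}=(x/y)^{a}w_{y}$. So \eqref{eq:f} gives
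\[
f-c\in(y/x)A[y/x][w_{x}]\qquad\text{and}\qquad f\in(x/y)A[x/y][w_{y}].
\]
Thus $f$ is regular on $W$ and vanishes outside the first chart, while $f-c$ vanishes outside the second. By Lemma \ref{lem:affine}, $W$ is affine. In particular the torsor $W|_{E}$ under $\OO_{\tilde{S}}(\ell_{0}E)|_{E}\simeq\OO_{\PP_{\kappa}^{1}}(-\ell_{0})$ has no section.
\end{proof}

\section{Extensions of Type II}

\subsection{A family of extensions}

We first recall the surfaces introduced in \cite[\S 3.1]{DHK}.

\begin{notation}\label{nota:Sn}
Start from $(\bS_{0},o_{0})=(S,o)$. For $i\geq1$, let $\bS_{i}\to\bS_{i-1}$ be the blow-up of $o_{i-1}$, let $\bE_{i}\simeq\PP_{\kappa}^{1}$ be its exceptional curve, and let $o_{i}\in\bE_{i}$ be a $\kappa$-rational point. Proper transforms keep their names. Put $S_{1}=\bS_{1}\setminus\{o_{1}\}$. If $n\geq2$ and $\bE_{n-1}$ is the only exceptional curve through $o_{n-1}$, put
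\[
S_{n}=S_{n}(o_{1},\ldots,o_{n-1})=\bS_{n}\setminus(\bE_{1}\cup\cdots\cup\bE_{n-1}).
\]
In both cases $S_{n}$ is the union of $S_{*}$ and of the curve $E_{n}=\bE_{n}\cap S_{n}\simeq\A_{\kappa}^{1}$.
\end{notation}

\begin{lem}\label{lem:chart}
For suitable parameters $x,y$ at $o$, and after shrinking $S$, the set $U=S_{x}\cup E_{n}$ is an affine open subset of $S_{n}$ on which $y/x$ is regular.
\end{lem}

\begin{proof}
Let $U_{x}=\Spec A[y/x]\subset\bS_{1}$. If $n=1$, choose $x,y$ so that $o_{1}\notin U_{x}$. Then $U=U_{x}$. If $n\geq2$, choose them so that $o_{1}\in U_{x}$. Then $U$ is the inverse image of $U_{x}$ in $S_{n}$, and it remains to show that it is affine.

Take an affine neighborhood $V$ of $o_{n-1}$ which lies over $U_{x}$, meets no exceptional curve but $\bE_{n-1}$, and on which $\bE_{n-1}$ and $o_{n-1}$ have ideals $(e)$ and $(e,e')$. The chart $U'=\Spec\OO(V)[e'/e]$ of the last blow-up is an affine neighborhood of $E_{n}$ in $U$. Its complement $Z=U\setminus U'$ is a closed subset of $S_{x}$. After shrinking $S$, every component of the closure of $Z$ in $S$ is a curve through $o$. As $\OO_{S,o}$ is factorial, we may assume that $Z=S_{x}\cap\{h=0\}$ for some nonzero $h\in A$.

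Put $r=\ord_{E_{n}}(x)>0$ and $s=\ord_{E_{n}}(h)$. The divisor of $\varphi=h^{r}/x^{s}$ on the normal scheme $U$ is effective with support $Z$. So $\varphi$ is regular on $U$, and its restriction to $E_{n}\simeq\A_{\kappa}^{1}$ is invertible, hence constant. Shrinking $S$, we lift this constant to a unit $c'\in A^{*}$. Then $\varphi$ vanishes outside $U'$ and $\varphi-c'$ vanishes outside $S_{x}$, so Lemma \ref{lem:affine} applies.
\end{proof}

\begin{prop}[{\cite[Proposition 3.6]{DHK}}]\label{prop:existence}
For every surface $S_{n}$ as above, $P$ is the restriction of a $\Ga$-torsor $X\to S_{n}$. Every such $X$ is an extension of Type II and is quasi-projective over $S$.
\end{prop}

\begin{proof}
We have $S_{n}=S_{*}\cup U$ and $S_{*}\cap U=S_{x}$. So any coordinate $t$ on $P$ over $S_{x}$ glues $P$ and $U\times\Ga$ into a torsor over $S_{n}$, which we denote by $X(t)$.

Any torsor $X\to S_{n}$ is smooth and affine over $S_{n}$. It is therefore quasi-projective over $S$ and smooth along its fiber over $o$, whose reduction is $E_{n}\times\A^{1}\simeq\A_{\kappa}^{2}$. The action is proper because $\Ga\times X\simeq X\times_{S_{n}}X$ is closed in $X\times_{S}X$.
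\end{proof}

\subsection{Classification}\label{subsec:classification}

We now prove the converse. For $X$ quasi-projective over $S$, this is \cite[Theorem 3.7]{DHK}.

\begin{thm}\label{thm:main}
Let $\pi:X\to S$ be an extension of $P$ of Type II. Then there is a surface $S_{n}$ as in Notation \ref{nota:Sn} such that $\pi$ factors through a $\Ga$-torsor $q:X\to S_{n}$ whose restriction over $S_{n}\setminus E_{n}=S_{*}$ is $\rho$. In particular $X/\Ga\simeq S_{n}$, and $X$ is quasi-projective over $S$.
\end{thm}

Put $D=\pi^{-1}(o)_{\mathrm{red}}\simeq\A_{\kappa}^{2}$. The function field of $X$ has transcendence degree $1$ over that of $S$. So the dimension inequality \cite[Theorem 15.5]{Ma86} gives $\operatorname{codim}_{X}D+2\leq\dim\OO_{S,o}+1$, and $D$ is a prime divisor. Any lift $\pi_{i}:X\to\bS_{i}$ of $\pi$ agrees with $\rho$ on the dense open set $P$, hence is invariant. The action is then proper over $\bS_{i}$, since $X\times_{\bS_{i}}X$ is closed in $X\times_{S}X$.

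The following lemma is an equivariant analogue of Zariski's factorization lemma for birational morphisms of smooth surfaces \cite[Proposition V.5.3]{Ha77}.

\begin{lem}\label{lem:lift}
If a lift $\pi_{i}:X\to\bS_{i}$ of $\pi$ maps $D$ to $o_{i}$, then it lifts to the blow-up $\bS_{i+1}$ of $o_{i}$.
\end{lem}

\begin{proof}
Let $u,v$ be a regular system of parameters at $o_{i}$. By the universal property of blowing up, it suffices to show that for every $\xi\in D$, one of $u,v$ divides the other in $R=\OO_{X,\xi}$. This ring is regular, hence factorial, and a local equation $e$ of $D$ is a prime factor of both $u$ and $v$. If they have no other prime factor, we are done. By symmetry, we may thus assume that $u$ has a prime factor $h$ not associated with $e$.

Let $L$ be the spectrum of the discrete valuation ring $\OO_{\bS_{i},o_{i}}/(u)$, which has uniformizer $v$. Let $H$ be the reduced irreducible component of $X_{L}=X\times_{\bS_{i}}L$ whose local ring at $\xi$ is $R/(h)$. It is not contained in $D$, so it dominates $L$ and is flat over $L$. The generic fiber of $X_{L}\to L$ is a fiber of $\rho$, hence is integral and is a torsor. So $H$ is its closure, and is invariant.

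By Lemma \ref{lem:torsor}, $H$ is a torsor over $L$. In particular it is smooth over $L$, so that $v\notin\mathfrak{m}_{R}^{2}$. Since $e$ divides $v$, it follows that $v$ is a unit times $e$. Hence $v$ divides $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma \ref{lem:lift} repeatedly, starting from $\pi_{0}=\pi$. For $i\geq1$, the image $\pi_{i}(D)\subset\bE_{i}$ is either dense or a closed point. In the second case this point is $\kappa$-rational, because $D$ has $\kappa$-rational points. We take it as $o_{i}$ and continue.

The process stops, by a classical argument of Zariski and Abhyankar (compare \cite{Ab56}) which runs as follows. Let $z,w\in\OO_{X,D}$ restrict to coordinates on $D\simeq\A_{\kappa}^{2}$. They are algebraically dependent over the function field of $S$, so they satisfy a nontrivial polynomial relation $F_{0}(z,w)=0$ with coefficients in $\OO_{S,o}$. Suppose that $F_{i}$ is such a relation with coefficients in $\OO_{\bS_{i},o_{i}}$. Restricting it to $D$ shows that all its coefficients vanish at $o_{i}$. If $\pi_{i+1}$ maps $D$ to a point $o_{i+1}$, we can therefore divide $F_{i}$ by a local equation of $\bE_{i+1}$ to get a relation $F_{i+1}$ with coefficients in $\OO_{\bS_{i+1},o_{i+1}}$. This lowers the order along $D$ of each nonzero coefficient. These orders are nonnegative integers, so we eventually reach a lift $q=\pi_{n}:X\to\bS_{n}$ for which $C=q(D)$ is dense in $\bE_{n}$.

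Let $\xi$ be a closed point of $D$. The local rings $R=\OO_{X,\xi}$ and $B=\OO_{\bS_{n},q(\xi)}$ are regular of dimensions $3$ and $2$. The fiber of $q$ through $\xi$ is a closed subset of $D$ other than $D$, so $\dim R/\mathfrak{m}_{B}R\leq1=\dim R-\dim B$. A local homomorphism of regular local rings satisfying this inequality is flat \cite[Theorems 15.1 and 23.1]{Ma86}. Thus $q$ is flat along $D$, and it is flat on $P$ as well. By Lemma \ref{lem:torsor}, $X$ is a $\Ga$-torsor over the open set $q(X)=S_{*}\cup C$.

It remains to identify this open set. The restriction $D\to C$ is a $\Ga$-torsor, so the open subset $C$ of $\bE_{n}\simeq\PP_{\kappa}^{1}$ has, like $D$, only constant units and trivial Picard group. The first property shows that $\bE_{n}\setminus C$ has at most one point. The second shows that it has exactly one, which is $\kappa$-rational. If $n=1$, we take this point as $o_{1}$ and get $q(X)=S_{1}$.

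Let $n\geq2$. For $i<n$, the open set $q(X)$ does not contain the generic point of $\bE_{i}$, hence is disjoint from $\bE_{i}$. The exceptional curves through $o_{n-1}$ cross normally, so their proper transforms meet $\bE_{n}$ in distinct points, all outside $C$. Hence $\bE_{n-1}$ is the only one, $C=\bE_{n}\setminus\bE_{n-1}$, and $q(X)=S_{n}$.
\end{proof}

\subsection{Affine extensions of Type II}

\begin{thm}[{\cite[Theorem 3.8]{DHK}}]\label{thm:affineII}
Suppose that $P$ is nontrivial on every punctured neighborhood of $o$. Then for every surface $S_{n}$ as in Notation \ref{nota:Sn}, there is an extension of $P$ of Type II which is a $\Ga$-torsor over $S_{n}$ and is affine over $S$.
\end{thm}

\begin{proof}
Choose $x,y$ and $U$ as in Lemma \ref{lem:chart}, and then $t_{x},t_{y}$ as in Lemma \ref{lem:normal}. By hypothesis $g\neq0$. The extension $X=X(t_{x})$ of Proposition \ref{prop:existence} is covered by $Y_{0}=\Spec\OO(U)[t_{x}]$ and $Y_{1}=\Spec A_{y}[t_{y}]$, with
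\[
X\setminus Y_{0}=Y_{1}\cap\{x=0\}\qquad\text{and}\qquad X\setminus Y_{1}=Y_{0}\cap\{y=0\}.
\]
Since $A[y/x]\subset\OO(U)$, the relations \eqref{eq:f} give $f\in x\OO(Y_{1})$ and $f-c\in y\OO(Y_{0})$. So $X$ is affine by Lemma \ref{lem:affine}.
\end{proof}

\subsection{An example}

Question 3.11 of \cite{DHK} asks whether every quasi-projective extension of $\SL_{2}=\{xv-yu=1\}$ of Type II is affine. The following example shows that this fails, so the choice of coordinate in the last proof matters. Take $S=\A^{2}$, $n=1$ and $U=\Spec k[x,y/x]$.

\begin{prop}
For $t=u/x-y^{2}/x^{11}$, the extension $X=X(t)$ of $\SL_{2}$ is not affine.
\end{prop}

\begin{proof}
The $\mathbb{G}_{m}$-action on $\SL_{2}$ with weights $(3,10,-10,-3)$ on $(x,y,u,v)$ extends to $X$, because $t$ is homogeneous. The divisors $D=\pi^{-1}(o)=\Spec k[y/x,t]$ and $H=\SL_{2}\cap\{x=0\}$ are closed in $X$, disjoint and $\mathbb{G}_{m}$-stable. If $X$ were affine, some regular function $F$ of weight zero would equal $0$ on $H$ and $1$ on $D$. We show that $F$ must be constant.

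Put $z=y^{3}/x^{10}$ and $T=yu$. The monomials of weight zero in $k[x^{\pm1},y,u]$ are the $z^{i}T^{j}$ with $j\geq0$ and $3i+j\geq0$. Hence $F=c(z)\prod_{m=1}^{d}(T-\lambda_{m})$, where the $\lambda_{m}$ lie in an algebraic closure $\Omega$ of $k(z)$, and $c$ is a nonzero Laurent polynomial whose exponents are all at least $-d/3$.

On $k(z,T)$, consider the valuations $\nu_{1}=\frac{1}{10}\ord_{H}$ and $\nu_{2}=\frac{1}{7}\ord_{D}$. Both restrict to $-\deg$ on $k(z)$. The extensions of $-\deg$ to $\Omega$ are conjugate, so we can extend $\nu_{1}$ and $\nu_{2}$ to $\Omega(T)$ with a common restriction $\nu$ to $\Omega$. We have $T+1=xv$ and $T-z=xyt$. Thus
\[
z(T+1)^{10}=y^{3}v^{10}\qquad\text{and}\qquad z^{2}(T-z)^{7}=(y/x)^{13}t^{7}
\]
restrict to nonconstant functions on $H$ and $D$ respectively. As the residue field of $\nu$ is algebraic over $k$, it follows that for every $\lambda\in\Omega$,
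\[
\nu_{1}(T-\lambda)=\min\{\tfrac{1}{10},\nu(\lambda+1)\}\qquad\text{and}\qquad\nu_{2}(T-\lambda)=\min\{\tfrac{2}{7},\nu(\lambda-z)\}.
\]
Since $\nu(z+1)=-1$, one of these two values is at most $-1$, and their sum is at most $-5/7$. As $F$ is regular along $H$ and $D$, we obtain
\[
0\leq\nu_{1}(F)+\nu_{2}(F)\leq-2\deg c-\tfrac{5}{7}d\leq\tfrac{2}{3}d-\tfrac{5}{7}d.
\]
Hence $d=0$, and $F=c(z)$ is a polynomial of degree zero.
\end{proof}

\end{document}
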